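# Borcea–Voisin mirror symmetry for non-admissible and non-abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiodo, Kalashnikov and Veniani proved Hodge-number mirror symmetry for products of Berglund–Hübsch Calabi–Yau orbifolds modulo an *admissible* group of involutions. We remove the admissibility hypothesis, and we allow the group to permute the factors and the variables. The mirror then carries an explicit twist. For split, volume-preserving groups the twist is the discrete torsion of a spin double cover. The Landau–Ginzburg form of the theorem proves the conjecture of Ebeling and Gusein-Zade on non-abelian Berglund–Hübsch duality, under a weaker hypothesis than they proposed.

## 1. Introduction

### 1.1 Previous results

Let $\mathcal Y_1,\dots,\mathcal Y_r$ be Berglund–Hübsch Calabi–Yau orbifolds with equations $x_0^2+f_i=0$ and involutions $\sigma_i\colon x_0\mapsto-x_0$. Put $\sigma_I=\prod_{i\in I}\sigma_i$. A group $K$ of such elements is *admissible* if $|I'\setminus I|$ is even for all $\sigma_I,\sigma_{I'}\in K$. The main theorem of [CKV] (Theorem B and §6.5) says that, for admissible $K$, the orbifolds $[\prod\mathcal Y_i/K]$ and $[\prod\mathcal Y_i^\vee/K]$ have mirror Chen–Ruan Hodge numbers. It follows from a duality for one factor with its involution (Theorem A there), which builds on [Kre, Kra, CR].

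Several related results concern abelian groups. Chiodo and Kalashnikov [CK] treat one hypersurface $x_0^k+f$ with its cyclic automorphism. Francis, Priddis and Schaug [FPS] give a Landau–Ginzburg version of Borcea–Voisin duality. Harder and Lee [HL] treat toric stacks and double covers. Mirror pairs with abelian discrete torsion appear in [VW, KS].

Less is known when permutations are allowed. Stapledon [Sta] proved an equivariant Batyrev duality, which corresponds to the identity sector. For a diagonal group $H$ and a permutation group $S$, Takahashi proposed $(W^\vee,H^\perp\rtimes S)$ as the mirror of $(W,H\rtimes S)$. Ebeling and Gusein-Zade [EG1] introduced the parity condition

$$\dim(\mathbb C^n)^{S'}\equiv n \pmod 2\quad\text{for every subgroup }S'\subset S.\tag{PC}$$

They conjectured that under (PC) the orbifold E-functions are mirror, separately for each conjugacy class of $S$ [EG3, Conjecture 3]. The best previous results that I know are:

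- the duality of Euler characteristics, for loop polynomials and for groups whose nontrivial elements have cyclic centralizers [EG2, EG3];
- the bigraded duality for certain Fermat and loop polynomials ([PWW, BI], and work of Mukai described in [EG3, §2]);
- the bigraded duality under technical conditions that hold when $S$ has odd prime order [C+].

### 1.2 Notation

Write $\mathbf e(x)=e^{2\pi ix}$.

**Polynomials.** An *invertible polynomial* $W$ on $V=\mathbb C^n$ is a sum, in disjoint variables, of

- chains $x_1^{u_1}x_2+\dots+x_{l-1}^{u_{l-1}}x_l+x_l^{u_l}$ with $l\ge1$, and
- loops $x_1^{u_1}x_2+\dots+x_l^{u_l}x_1$ with $l\ge 2$,

where all $u_i\ge1$. Thus $W=\sum_iM_i$ with $M_i=x_i^{u_i}x_{\pi(i)}=\prod_jx_j^{E_{ij}}$. Here $\pi$ is a partially defined injection, and $x_{\pi(i)}$ is omitted when $\pi(i)$ is undefined.

The dual $W^\vee$ has exponent matrix $E^T$. We require that $\det E\neq0$, and that $W$ and $W^\vee$ have positive weights and an isolated critical point at $0$. The weights of $W$ are $\kappa=E^{-1}(1,\dots,1)^T$.

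**Groups.** The group of diagonal symmetries is $A=\{g\in(\mathbb Q/\mathbb Z)^n:Eg=0\}$. It is written additively and acts by $\operatorname{diag}(\mathbf e(g_j))$. Let $A^\vee$ be the same group for $W^\vee$. The pairing $\langle\chi,g\rangle=\mathbf e(-\chi^TEg)$ on $A^\vee\times A$ is perfect. The annihilator $H^\perp$ of $H\subset A$ is its Berglund–Hübsch dual.

Call $x_i$ a *square variable* if $x_i^2$ is a chain of length one in $W$. Let $R\subset O(n,\mathbb R)$ be generated by the sign changes of square variables and the permutation matrices commuting with $E$. A permutation preserving $W$ automatically commutes with $E$, unless it reverses a loop with all $u_i=1$; such reversals are excluded throughout.

The group $R$ preserves both $W$ and $W^\vee$. It acts on $A$ and $A^\vee$ by conjugation, that is, by permuting coordinates, and it preserves the pairing. We use the abstract semidirect product $A\rtimes R$, with $(g,k)(h,t)=(g+kh,kt)$. If $kt=tk$, then $(g,k)$ and $(h,t)$ commute exactly when $(1-t)g=(1-k)h$.

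**Twists.** A *twist* of a finite group is a conjugation-invariant function $\tau(a,b)$ on commuting pairs such that each $\tau(a,\cdot)$ is a character of the centralizer of $a$. A 2-cocycle $\alpha$ gives the twist $\alpha(a,b)/\alpha(b,a)$, called *discrete torsion*. The group $R$ has the twist

$$\varepsilon(k,t)=\det(t\,|\,V^k)=(-1)^{\dim V^k-\dim V^{\langle k,t\rangle}}.\tag{1}$$

The second equality holds because $t$ is real orthogonal. On subgroups of $SO(n)$, $\varepsilon$ is the discrete torsion of the spin double cover (§3.2).

**The dual group.** Let $\Gamma\subset A\rtimes R$ be any subgroup. Let $H=\Gamma\cap A$, let $K$ be the image of $\Gamma$ in $R$, and choose $(z_k,k)\in\Gamma$ for each $k\in K$. Define

$$\Gamma^\vee=H^\perp\rtimes K,\qquad \tau_\Gamma\big((\chi,k),(\psi,t)\big)=\varepsilon(k,t)\,\frac{\langle\chi,kz_t\rangle}{\langle\psi,tz_k\rangle}.\tag{2}$$

Since $z_{kt}\equiv z_k+kz_t \pmod H$, the function $\alpha((\chi,k),(\psi,t))=\langle\chi,kz_t\rangle$ is a 2-cocycle on $\Gamma^\vee$. It does not depend on the choices, so $\tau_\Gamma$ is a well-defined twist. In the *split* case $\Gamma=H\rtimes K$ we have $\tau_\Gamma=\varepsilon$.

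**Landau–Ginzburg sectors.** For $a\in A\rtimes R$ put $n_a=\dim V^a$. If $a$ has eigenvalues $\mathbf e(\theta_j)$ with $0\le\theta_j<1$, put $\operatorname{age}a=\sum\theta_j$. The restriction $W|_{V^a}$ has an isolated critical point, because $dW$ is $a$-invariant at points of $V^a$. Set

$$\Omega_a=\Omega^{n_a}(V^a)\big/\,dW\wedge\Omega^{n_a-1}(V^a),$$

with $\Omega_a=\mathbb C$ if $n_a=0$. Grade it by $\deg x_j=\deg dx_j=\kappa_j$. A class of degree $\lambda$ has *parity* $n_a\bmod 2$ and *bidegree*

$$(n_a-\lambda+\operatorname{age}a,\ \lambda+\operatorname{age}a).$$

An element $b$ maps $\Omega_a$ to $\Omega_{bab^{-1}}$ by $(b^{-1})^*$. The dimensions of the twisted state space are

$$h^{p,q}(W,\Gamma,\tau)=\frac1{|\Gamma|}\sum_{a,b\in\Gamma,\ ab=ba}\tau(a,b)\operatorname{tr}(b\,|\,\Omega_a^{p,q}).\tag{3}$$

We omit $\tau$ when it is trivial.

**Calabi–Yau products.** Suppose that $W=W_1+\dots+W_r$ on $V=\bigoplus V_i$, where each $W_i$ is invertible and its weights sum to $1$. The same then holds for $W^\vee$. Let $T=(\mathbb C^*)^r$ act with the coprime integral weights of the $W_i$. Put

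$$Z=\prod_i\big(\{W_i=0\}\setminus0\big),\qquad \mathcal X=[Z/T],\qquad D=\dim\mathcal X=n-2r.$$

We use three subgroups:

- $J\subset A$ is generated by the weight vectors $j_i$ of the $W_i$;
- $L\subset A$ consists of the elements with determinant $1$ on every $V_i$;
- $R_0\subset R$ consists of the elements that permute the blocks $V_i$.

Since $\langle\chi,j_i\rangle=\det(\chi|V_i)^{-1}$, we have $J^\perp=L^\vee$ and $L^\perp=J^\vee$.

For $a\in A\rtimes R_0$ let

$$I_a=\{(\gamma,x)\in Ta\times Z:\gamma x=x\}/T,$$

where $T$ acts on $\gamma$ by conjugation. Let $\mathrm H_a(\mathcal X)$ be $\mathrm H^*(I_a,\mathbb C)$, with both Hodge degrees raised by the age of $\gamma$ on the tangent space of $\mathcal X$. This is the $a$-orbifold cohomology of [CKV]. It depends only on $a$ modulo $J$.

For $J\subset\Gamma\subset A\rtimes R_0$ and a twist $\tau$ of $G=\Gamma/J$, put

$$\mathrm H_{\rm CR}([\mathcal X/G],\tau)=\bigoplus_{[a]\subset G}\big(\mathrm H_a(\mathcal X)\otimes\tau(a,\cdot)\big)^{C_G(a)}.$$

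This is Chen–Ruan cohomology when $\tau=1$, and the twisted orbifold cohomology of [VW, Ru] when $\tau$ is a discrete torsion.

### 1.3 New results

**Theorem 1.** *Let $\Gamma$ be any group with $J\subset\Gamma\subset L\rtimes R_0$. Then $J^\vee\subset\Gamma^\vee\subset L^\vee\rtimes R_0$, and $\tau_\Gamma$ descends to $G^\vee=\Gamma^\vee/J^\vee$. With $G=\Gamma/J$, for all $p,q$,*

$$h^{p,q}_{\rm CR}([\mathcal X/G])=h^{D-p,q}_{\rm CR}([\mathcal X^\vee/G^\vee],\tau_\Gamma).$$

*In particular, the ordinary Chen–Ruan Hodge numbers are mirror if $\Gamma=H\rtimes K$ and*

$$\dim V^{\langle k,t\rangle}\equiv n\pmod 2\quad\text{for all commuting }k,t\in K.\tag{P}$$

By (1), condition (P) says that $\varepsilon=1$ on $K$. For sign changes, $\varepsilon(\sigma_I,\sigma_{I'})=(-1)^{|I'\setminus I|}$, so (P) is exactly admissibility. The main theorem of [CKV] is therefore the case $\Gamma=(\prod H_i)\rtimes K$ in which $K$ consists of sign changes and the twist is trivial.

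In the split case the duality holds sector by sector. For $J\subset H\subset L$, put $\mathcal Y=[\mathcal X/(H/J)]$ and $\mathcal Y^\vee=[\mathcal X^\vee/(H^\perp/J^\vee)]$. If $k\in R_0$ preserves $H$, the $k$-orbifold cohomology of $\mathcal Y$ is $\mathrm H_k(\mathcal Y)=\big(\bigoplus_{g\in H/J}\mathrm H_{(g,k)}(\mathcal X)\big)^H$.

**Theorem 2.** *If $K\subset R_0$ preserves $H$ and $k\in K$, then as representations of $C_K(k)$,*

$$\mathrm H_k^{p,q}(\mathcal Y)\cong \mathrm H_k^{D-p,q}(\mathcal Y^\vee)\otimes\det V^k.$$

For $r=1$ and $K=\{1,\sigma\}$, the two values of $k$ give the two parts of [CKV, Theorem A].

The next theorem needs no Calabi–Yau condition. Put $\mathcal H_k(W,H)=\big(\bigoplus_{g\in H}\Omega_{(g,k)}\big)^H$.

**Theorem 3.** *Let $W$ be any invertible polynomial.*

*(i) If $K\subset R$ preserves a subgroup $H\subset A$ and $k\in K$, there is an isomorphism of $C_K(k)$-representations*

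$$\mathcal H_k^{p,q}(W,H)\cong\mathcal H_k^{n-p,q}(W^\vee,H^\perp)\otimes\det V^k,$$

*which changes parity by $\dim V^k$.*

*(ii) For every subgroup $\Gamma\subset A\rtimes R$, we have $h^{p,q}(W,\Gamma)=h^{n-p,q}(W^\vee,\Gamma^\vee,\tau_\Gamma)$.*

**Corollary 4** (the Ebeling–Gusein-Zade conjecture). *Let $S\subset R$ be a permutation group that preserves $H$ and satisfies (PC), or merely (P). For every $s\in S$,*

$$E^{[s]}(W,H\rtimes S)(y,\bar y)=(-1)^n\,E^{[s]}(W^\vee,H^\perp\rtimes S)(y^{-1},\bar y).$$

*Proof.* The bigrading in [EG3] is defined by the Hodge filtration on Milnor fibres, and agrees with ours by [Ste]. So $E^{[s]}$ is the sum of $(-1)^{\text{parity}}y^{p-n/2}\bar y^{q-n/2}$ over a homogeneous basis of $\mathcal H_s(W,H)^{C_S(s)}$. Under (P), $\det V^s$ is trivial and $\dim V^s\equiv n$. Apply Theorem 3(i). ∎

**Method.** The sum of all sectors lying over $k\in R$ is a representation of a finite Heisenberg group, extended by the centralizer of $k$. When $k$ is a permutation, an abelian subgroup detects the bidegree (§2). It then suffices to compare *ungraded* characters, which we do with Euler characteristics and a finite Fourier transform (§3.1). Square variables are treated with a Clifford algebra (§3.2).

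The monomials in Lemma 5 are those of [Kre, Kra]. The torus stratification in §3.1 follows [EG1, EG2]. The step function in §5 is a form of the diagram in [CR]. Spin discrete torsion was studied for symmetric products in [Di].

## 2. Characters determine bidegrees

For a vector $g$ with entries in $\mathbb Q/\mathbb Z$, represented in $[0,1)$, put $\nu(g)=\sum_{g_j\ne0}(g_j-\tfrac12)$.

**Lemma 5.** *Let $g\in A$ and $\chi\in A^\vee$. The subspace of $\Omega_g$ on which $A$ acts by $\langle\chi,\cdot\rangle$ lies in bidegree*

$$\big(\tfrac n2+\nu(g)-\nu(\chi),\ \tfrac n2+\nu(g)+\nu(\chi)\big).$$

*Proof.* The set $I=\{i:g_i=0\}$ satisfies $\pi(I)\subset I$. Hence $W|_{V^g}=\sum_{i\in I}M_i$ is a sum of chains and loops.

Let $x_j$ also denote the graded $A$-character of that variable, and let $\mathsf M$ be the common graded character of the $M_i$. By the Koszul resolution, $\Omega_g$ has graded character

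$$P=\prod_{j\in I}\frac{x_j-\mathsf M}{1-x_j}.$$

Given a monomial $x^m$ in these variables, write $m=E^T\beta$ with $\beta$ supported on $I$. Its character is $\langle\beta,\cdot\rangle$ and its degree is $\sum\beta_i$.

We claim that $P$ is a sum of monomials for which $\beta\in[0,1]^I$ has equally many entries $0$ and $1$. It suffices to treat one loop or chain, where $\beta_j=(m_j-\beta_{j-1})/u_j$.

*Loops.* Here $x_{j+1}-\mathsf M=x_{j+1}(1-x_j^{u_j})$, so $P=\sum_{1\le m_j\le u_j}x^m$. For such $m$, the map $\beta\mapsto((m_j-\beta_{j-1})/u_j)_j$ preserves the cube $[0,1]^l$. Its unique fixed point therefore lies in the cube. At that point, $\beta_j=0$ forces $\beta_{j-1}=1$, and $\beta_j=1$ forces $\beta_{j-1}=0$. So either no entry is an integer, or the entries alternate between $0$ and $1$.

*Chains.* Here $\beta_0=0$. We have

$$P(x_1,\dots,x_l)=\sum_{\substack{1\le m_1<u_1\\ 1\le m_j\le u_j\ (j>1)}}x^m\;+\;\mathsf M\,P(x_3,\dots,x_l),$$

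where the last term is absent if $l=1$. For $l\ge 2$ this follows from

$$(x_1-\mathsf M)(x_2-\mathsf M)-\mathsf M(1-x_1)(1-x_2)=(x_1x_2-\mathsf M)(1-\mathsf M)=x_1x_2(1-x_1^{u_1-1})(1-x_l^{u_l}),$$

together with $x_{j+1}-\mathsf M=x_{j+1}(1-x_j^{u_j})$. In the first sum, all $\beta_j$ lie in $(0,1)$ by induction on $j$. The factor $\mathsf M=M_1$ contributes $(\beta_1,\beta_2)=(1,0)$. The claim follows by induction on $l$.

Thus a class of character $\chi$ has degree $n_g/2+\nu(\chi)$. Finally, $\operatorname{age}g=\nu(g)+(n-n_g)/2$. ∎

For $k\in R$ put

$$U_k=\bigoplus_{g\in A}\Omega_{(g,k)},$$

and call $\Omega_{(g,k)}$ *sector $g$*. There are three kinds of operators on $U_k$, all preserving bidegree and parity:

- $\rho(h)$, the action of $h\in A$, sends sector $g$ to sector $g+(1-k)h$;
- $\rho(t)$, the action of $t\in C_R(k)$, sends sector $g$ to sector $tg$;
- $\delta(\psi)$, for $\psi\in A^\vee$, multiplies sector $g$ by $\langle\psi,g\rangle$.

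They satisfy

$$\begin{gathered}\delta(\psi)\rho(h)=\langle\psi,(1-k)h\rangle\,\rho(h)\delta(\psi),\\ \rho(t)\rho(h)=\rho(th)\rho(t),\qquad\rho(t)\delta(\psi)=\delta(t\psi)\rho(t).\end{gathered}\tag{4}$$

Write $U_k^\vee,\rho^\vee,\delta^\vee$ for the same objects for $W^\vee$.

We will use the following fact twice. Suppose that a linear map $\gamma$ of finite order cyclically permutes the summands of $Q_1\oplus\dots\oplus Q_\ell$. Projection identifies its fixed space with that of $\gamma^\ell|Q_1$. Its eigenvalues are the $\ell$-th roots of those of $\gamma^\ell|Q_1$, so

$$\operatorname{age}\gamma=\operatorname{age}(\gamma^\ell|Q_1)+\tfrac12(\ell-1)\dim Q_1.\tag{5}$$

Let $s\in R$ be a permutation with $\bar n$ cycles. Let $\Delta\colon\mathbb Z^{\bar n}\to\mathbb Z^n$ be the inclusion of the vectors that are constant on cycles, and let $N=\Delta^T$. Since $\pi$ is injective and commutes with $s$, it maps cycles bijectively onto cycles. Hence there is one matrix $\bar E$ satisfying both

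$$E\Delta=\Delta\bar E\quad\text{and}\quad NE=\bar EN.$$

Up to nonzero coefficients, $W|_{V^s}$ is the polynomial $\bar W$ with matrix $\bar E$, and $W^\vee|_{V^s}$ is $\bar W^\vee$. So $\bar W$ is invertible; a loop of $W$ may become a chain of length one. Let $\bar A,\bar A^\vee$ be its diagonal groups. We have maps $\Delta\colon\bar A\to A$ and $N\colon A\to\bar A$, and likewise for the duals. They satisfy

$$\langle\Delta\bar\psi,g\rangle=\langle\bar\psi,Ng\rangle,\qquad\langle\chi,\Delta\bar h\rangle=\langle N\chi,\bar h\rangle.$$

By (4), the operators $\delta(\Delta\bar\psi)$ and $\rho(\Delta\bar h)$ commute. So $U_s$ is the direct sum of the subspaces $U_s(\bar g,\bar\chi)$ on which they act by $\langle\bar\psi,\bar g\rangle$ and $\langle\bar\chi,\bar h\rangle$ respectively.

**Lemma 6.** *The space $U_s(\bar g,\bar\chi)$ has a single parity, and lies in bidegree*

$$\big(\tfrac n2+\nu(\bar g)-\nu(\bar\chi),\ \tfrac n2+\nu(\bar g)+\nu(\bar\chi)\big).$$

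*Proof.* Only sectors $g$ with $Ng=\bar g$ contribute. The space $V^{(g,s)}$ has one line for each cycle $o$ with $\bar g_o=0$. Choosing generators of these lines identifies it with $(\mathbb C^{\bar n})^{\bar g}$, compatibly with the weights and the action of $\bar A$.

On $V^{(g,s)}$ we have $M_i=M_{s(i)}$. So $W$ restricts to $\bar W|_{(\mathbb C^{\bar n})^{\bar g}}$ with each monomial multiplied by a nonzero constant. The exponent vectors are linearly independent, so rescaling the generators removes these constants. Hence $\Omega_{(g,s)}\cong\Omega_{\bar g}(\bar W)$ as graded $\bar A$-modules, and the parity depends only on $\bar g$.

By (5), $\operatorname{age}(g,s)=\operatorname{age}\bar g+(n-\bar n)/2$. Apply Lemma 5 to $\bar W$. ∎

## 3. The intertwining theorem

**Theorem 7.** *For each $k\in R$ there is a linear isomorphism $\Phi\colon U_k\to U_k^\vee$ that sends bidegree $(p,q)$ to $(n-p,q)$, changes parity by $\dim V^k$, and satisfies*

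$$\Phi\,\delta(\psi)=\rho^\vee(\psi)\,\Phi,\qquad\Phi\,\rho(h)=\delta^\vee(kh)\,\Phi,\qquad\Phi\,\rho(t)=\varepsilon(k,t)\,\rho^\vee(t)\,\Phi\tag{6}$$

*for all $\psi\in A^\vee$, $h\in A$ and $t\in C_R(k)$.*

Write $W=W'+W''$, where $W''$ is the sum of the squares of the square variables. The groups $A$ and $R$ split accordingly as direct products. Wedge product identifies $U_k$, with its gradings and operators, with the tensor product of the corresponding spaces for $W'$ and $W''$. It therefore suffices to treat each summand separately.

### 3.1 No square variables

In this case $R$ consists of permutations. Write $k=s$ and fix $t\in C_R(s)$. Let $\operatorname{str}$ denote the trace weighted by $(-1)^{\text{parity}}$, and let $\operatorname{eu}$ denote the Euler characteristic.

**Step 1: the trace on one sector.** Let $a=(g,s)$ and $b=(h,t)$ commute, and let $F=W^{-1}(1)$. Wall's theorem [Wa] identifies $\Omega_a$ with the reduced cohomology $\tilde{\mathrm H}^{n_a-1}(F^a)$, as representations of any finite linear group preserving $W|_{V^a}$. The other reduced cohomology groups of $F^a$ vanish. The Lefschetz formula therefore gives

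$$\operatorname{str}(b\,|\,\Omega_a)=1-\operatorname{eu}(F^{\langle a,b\rangle}).$$

This also holds when $n_a=0$.

For $I\subset\{1,\dots,n\}$, let $Y_I$ be the common fixed locus of $a$ and $b$ in the torus $(\mathbb C^*)^I\subset V$. It is empty unless $I$ is stable under $s$ and $t$, which we now assume. Let $c(I)$ be the number of $\langle s,t\rangle$-orbits in $I$. Then $Y_I$ is either empty or a coset of the subtorus $P_I\cong(\mathbb C^*)^{c(I)}$ fixed by $s$ and $t$.

Call $I$ *closed* if $\pi(I)\subset I$. The monomials that do not vanish on $(\mathbb C^*)^I$ are indexed by a stable subset $I'\subset I$, and $I'=I$ exactly when $I$ is closed. Consider the homomorphism $M=(M_i)_{i\in I'}\colon(\mathbb C^*)^I\to(\mathbb C^*)^{I'}$.

If $I$ is not closed, then $c(I')<c(I)$, so the kernel of $M\colon P_I\to P_{I'}$ contains a copy of $\mathbb C^*$. This acts freely on $F\cap Y_I$, so $\operatorname{eu}(F\cap Y_I)=0$.

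Suppose that $I$ is closed and nonempty. Then $E$ is block triangular, and $M$ is an isogeny. Restriction to the coordinates in $I$ identifies $\ker M$ with $A/B_I$, where

$$B_I=\{x\in A:x_i=0\text{ for all }i\in I\}.$$

The map $M\colon Y_I\to P_I$ is a finite covering, possibly empty. Its fibre over $1$ is the common fixed set of $x\mapsto g+sx$ and $x\mapsto h+tx$ on $A/B_I$. The set $F\cap Y_I$ is the preimage of $\{y\in P_I:\sum y_i=1\}$. The latter is a generic affine hyperplane section of $(\mathbb C^*)^{c(I)}$, so it has Euler characteristic $(-1)^{c(I)-1}$.

We conclude that

$$\operatorname{str}(b\,|\,\Omega_a)=\sum_I(-1)^{c(I)}\,\#\{x\in A/B_I:\ g\equiv(1-s)x,\ h\equiv(1-t)x\}.$$

The sum runs over closed stable sets $I$, and $I=\varnothing$ supplies the term $1$.

**Step 2: the trace on $U_s$.** The operator $\rho(h)\rho(t)$ preserves sector $g$ exactly when $(1-t)g=(1-s)h$. Hence

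$$\operatorname{str}\big(\delta(\psi)\rho(h)\rho(t)\big)=\sum_I(-1)^{c(I)}\,\Theta_{B_I}(\psi,h).\tag{7}$$

Here, for an $\langle s,t\rangle$-stable subgroup $B\subset A$, we define $\Theta_B(\psi,h)=|B|^{-1}\sum\langle\psi,g\rangle$. The sum is over $(g,x)\in A^2$ such that

$$(1-t)g=(1-s)h,\qquad g-(1-s)x\in B,\qquad h-(1-t)x\in B.$$

Define $\Theta$ for subgroups of $A^\vee$ in the same way, with the roles of $A$ and $A^\vee$ exchanged.

**Step 3: Fourier transform.** We claim that

$$\Theta_B(\psi,h)=\Theta_{B^\perp}(t^{-1}sh,\psi).\tag{8}$$

Put $v=g-(1-s)x$ and $v'=h-(1-t)x$. The first condition becomes $(1-t)v=(1-s)v'$. Impose this equation and the definition of $v'$ by character sums. Then $\Theta_B(\psi,h)$ equals

$$\frac1{|B||A|^2}\sum\big\langle\psi,(1-s)x+v\big\rangle\,\big\langle\chi,t^{-1}s\big(h-(1-t)x-v'\big)\big\rangle\,\big\langle\xi,t^{-1}\big((1-t)v-(1-s)v'\big)\big\rangle,$$

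summed over $x\in A$, $v,v'\in B$ and $\chi,\xi\in A^\vee$. The adjoints of $s$ and $t$ are $s^{-1}$ and $t^{-1}$. Therefore:

- the sum over $x$ gives a factor $|A|$ and imposes $(1-t)\chi=(1-s)\psi$;
- the sum over $v$ gives a factor $|B|$ and imposes $\psi-(1-t)\xi\in B^\perp$;
- the sum over $v'$ gives a factor $|B|$ and imposes $\chi-(1-s)\xi\in B^\perp$.

What remains is $\frac{|B|}{|A|}\sum\langle\chi,t^{-1}sh\rangle$ over these pairs $(\chi,\xi)$. Since $|B|/|A|=1/|B^\perp|$, this proves (8).

**Step 4: comparison with the mirror.** A set $I$ is closed for $W$ exactly when its complement $I^c$ is closed for $W^\vee$. In that case $B_I^\perp=B^\vee_{I^c}$. Indeed, the two groups pair trivially because $E_{ij}=0$ for $i\in I$, $j\notin I$. Their orders are the absolute determinants of the two diagonal blocks of $E$, whose product is $|A|$.

Also $c(I)+c(I^c)=\dim V^{\langle s,t\rangle}$. Combine (7) for $W$ and for $W^\vee$ with (8) and (1). Cyclicity of the trace and the relation $\rho^\vee(t)\delta^\vee(t^{-1}sh)=\delta^\vee(sh)\rho^\vee(t)$ then give

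$$\operatorname{str}\big(\delta(\psi)\rho(h)\rho(t)\big)=(-1)^{\bar n}\,\varepsilon(s,t)\operatorname{str}\big(\rho^\vee(\psi)\delta^\vee(sh)\rho^\vee(t)\big),\tag{9}$$

where $\bar n=\dim V^s$.

**Step 5: there is no cancellation.** Let $\mathbb G$ be the group generated by $A^\vee$, $A$, $C_R(s)$ and the central $|A|$-th roots of unity, subject to (4). Every element is a root of unity times a product $\psi\,h\,t$, so $\mathbb G$ is finite. It acts on $U_s$.

It also acts on $U_s^\vee$, by

$$\psi\mapsto\rho^\vee(\psi),\qquad h\mapsto\delta^\vee(sh),\qquad t\mapsto\varepsilon(s,t)\rho^\vee(t).$$

The first relation in (4) holds because $\langle(1-s)\psi,sh\rangle^{-1}=\langle\psi,(1-s)h\rangle$. The other two are immediate.

By (9), in the representation ring of $\mathbb G$,

$$[U_s^{\rm even}]-[U_s^{\rm odd}]=(-1)^{\bar n}\big([U_s^{\vee,\rm even}]-[U_s^{\vee,\rm odd}]\big).$$

By Lemma 6, the even and odd parts of $U_s$ share no character of the abelian subgroup generated by $\Delta\bar A^\vee$ and $\Delta\bar A$. So they share no irreducible $\mathbb G$-constituent. The same holds for $U_s^\vee$. Hence there is a $\mathbb G$-isomorphism $\Phi\colon U_s\to U_s^\vee$ that changes parity by $\bar n$. Its equivariance is (6).

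Since $s\Delta=\Delta$, the map $\Phi$ sends $U_s(\bar g,\bar\chi)$ to $U_s^\vee(\bar\chi,\bar g)$. By Lemma 6 on both sides, it sends bidegree $(p,q)$ to $(n-p,q)$.

### 3.2 Only square variables

Now let $W=W^\vee=\sum x_i^2$. The group $A=A^\vee$ consists of the diagonal sign matrices. Each sector is the line $\Omega_a=\det(V^a)^*$, and it has bidegree $(n/2,n/2)$.

Let $\mathrm{Cl}$ be the complex Clifford algebra of $V$, with anticommuting generators $e_i$ satisfying $e_i^2=1$. Put $\omega=e_1\cdots e_n$. Let $y\mapsto y^*$ be the linear anti-automorphism fixing $V$. Each $b\in O(n,\mathbb R)$ induces an algebra automorphism $y\mapsto b(y)$. It commutes with $*$, and $b(\omega)=\det(b)\,\omega$.

Every $a\in O(n,\mathbb R)$ is a product of reflections in unit vectors that form a basis of $(V^a)^\perp$. The product $\tilde a\in\mathrm{Cl}$ of these vectors is a lift of $a$ to the Pin group, so it is determined up to sign. We have $\tilde a^*=\tilde a^{-1}$, and conjugation by $\tilde a$ is the automorphism induced by $\det(a)\,a$.

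Taking the top exterior-degree term identifies $\mathbb C\tilde a$ with $\det((V^a)^\perp)$, equivariantly for $O(n,\mathbb R)$. In particular, if $t$ commutes with $k$, then

$$t(\tilde k)=\det(t)\,\varepsilon(k,t)\,\tilde k.\tag{10}$$

For commuting $k,t\in SO(n)$, this says that $\varepsilon(k,t)$ is the commutator of their spin lifts, as claimed in §1.2.

It also follows that $\Omega_a\cong\mathbb C\tilde a\otimes\det V^*$ equivariantly. The elements $\tilde g\tilde k$, for $g\in A$, form a basis of $\mathrm{Cl}$, and $\psi(\tilde g)=\langle\psi,g\rangle\tilde g$. So $U_k=U_k^\vee\cong\mathrm{Cl}$, with

$$\rho(b)y=\det(b)\,b(y),\qquad\delta(\psi)y=\psi(y\tilde k^{-1})\,\tilde k.$$

Define

$$\Phi(y)=\omega\,\tilde k\,y^*=\omega\,(y\tilde k^{-1})^*.$$

This is bijective, and it changes parity by $n+(n-\dim V^k)\equiv\dim V^k$. Let $h'$ be the conjugate of the matrix $h$ by $k$, which is written $kh$ in (6). Then

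$$\begin{aligned}
\rho(\psi)\Phi(y)&=\omega\,\psi(\tilde ky^*)=\Phi(\delta(\psi)y),\\
\delta(h')\Phi(y)&=\det(h)\,\omega\,h'(\tilde ky^*\tilde k^{-1})\,\tilde k=\det(h)\,\omega\,\tilde k\,h(y^*)=\Phi(\rho(h)y),\\
\rho(t)\Phi(y)&=\omega\,t(\tilde k)\,t(y^*)=\varepsilon(k,t)\,\Phi(\rho(t)y).
\end{aligned}$$

The last line uses (10). This completes the proof of Theorem 7. ∎

## 4. Proof of Theorem 3

(i) The space $\mathcal H_k(W,H)$ is the subspace of $U_k$ fixed by $\delta(H^\perp)$ and $\rho(H)$. By (6), $\Phi$ maps it onto the subspace fixed by $\rho^\vee(H^\perp)$ and $\delta^\vee(H)$, which is $\mathcal H_k(W^\vee,H^\perp)$. Theorem 7 gives the stated equivariance, bidegree and parity.

(ii) Fix commuting $k,t\in K$. Consider the terms of (3) in which $a$ lies over $k$ and $b$ lies over $t$. Their total, multiplied by $|K|$, is the trace on $U_k^{p,q}$ of

$$\Big(\frac1{|H^\perp|}\sum_{\psi\in H^\perp}\langle\psi,z_k\rangle^{-1}\delta(\psi)\Big)\Big(\frac1{|H|}\sum_{h\in H}\rho(h+z_t)\Big)\rho(t).$$

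Indeed, the first factor projects onto the sectors in $z_k+H$.

Conjugate by $\Phi$. The second factor becomes the operator that multiplies sector $\chi$ by $\langle\chi,kz_t\rangle$ if $\chi\in H^\perp$, and by $0$ otherwise. So the trace equals

$$\frac{\varepsilon(k,t)}{|H^\perp|}\sum_{\substack{\chi,\psi\in H^\perp\\(1-t)\chi=(1-k)\psi}}\frac{\langle t\chi,kz_t\rangle}{\langle\psi,z_k\rangle}\operatorname{tr}\big((\psi,t)\,\big|\,\Omega^{n-p,q}_{(\chi,k)}(W^\vee)\big).$$

In this sum $t\chi=\chi+(k-1)\psi$. Also $(1-k)z_t\equiv(1-t)z_k\pmod H$, because $kt=tk$. Hence

$$\langle t\chi,kz_t\rangle=\langle\chi,kz_t\rangle\,\langle\psi,(1-k)z_t\rangle=\langle\chi,kz_t\rangle\,\langle\psi,(1-t)z_k\rangle.$$

The coefficient of each trace is therefore $\tau_\Gamma((\chi,k),(\psi,t))/|H^\perp|$. Summing over $(k,t)$ and dividing by $|K|$ gives $h^{n-p,q}(W^\vee,\Gamma^\vee,\tau_\Gamma)$. ∎

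## 5. Passage to Calabi–Yau orbifolds

We need a version of the Chiodo–Ruan correspondence that is equivariant for non-diagonal symmetries, including permutations of the factors. For $a\in A\rtimes R_0$ put $\mathcal L_a=\big(\bigoplus_{\gamma\in Ja}\Omega_\gamma\big)^J$.

**Proposition 8.** *There are isomorphisms $\Psi_a\colon\mathcal L_a^{p+r,q+r}\to \mathrm H_a^{p,q}(\mathcal X)$, depending only on $Ja$, such that $\Psi_{bab^{-1}}\circ b=b\circ\Psi_a$ for all $a,b\in A\rtimes R_0$.*

We use the Griffiths–Steenbrink theorem ([Ste], [Do, §4]) in the following form. Let $f$ be quasi-homogeneous of degree $1$ in $m\ge2$ variables, with an isolated critical point. Let $Y$ be the weighted projective hypersurface $f=0$, with hyperplane class $\eta$. Then

$$\mathrm H^*(Y)=\langle1,\eta,\dots,\eta^{m-2}\rangle\oplus \mathrm H^{m-2}_{\rm prim}(Y).$$

For each integer $l$, the map $\varphi\mapsto\operatorname{Res}(\iota_{\rm Euler}\,\varphi/f^l)$ identifies the degree-$l$ part of $\Omega^m/df\wedge\Omega^{m-1}$ with $\operatorname{Gr}_F^{m-1-l}\mathrm H^{m-2}_{\rm prim}(Y)=\mathrm H_{\rm prim}^{m-1-l,\,l-1}(Y)$.

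*Proof of Proposition 8.* **One factor.** Let $r=1$, with coprime integral weights $w_j$ and degree $d=\sum w_j$. We construct $\Psi_a$ with two additional properties. It is natural for all graded linear isomorphisms of triples $(V,W,Ja)$. It also matches parity with the parity of the unshifted cohomological degree.

For $\theta\in\mathbb R/\mathbb Z$ put $\gamma_\theta=\mathbf e(\theta)\cdot a\in Ta$ and $m(\theta)=\dim V^{\gamma_\theta}$. Every element of $Ta$ with a nonzero fixed vector has this form. Put $o(\theta)=1$ if $d\theta\in\mathbb Z$, that is, if $\gamma_\theta\in Ja$. Put $o(\theta)=0$ otherwise.

We have $W\circ\gamma_\theta=\mathbf e(d\theta)W$, which gives two cases.

- If $o(\theta)=0$, then $W$ vanishes on $V^{\gamma_\theta}$. The corresponding part of $I_a$ is the whole weighted projective space of $V^{\gamma_\theta}$.
- If $o(\theta)=1$, the corresponding part is the quasi-smooth hypersurface $W=0$ in that space.

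In both cases the non-primitive classes are the $\eta^i$ with $0\le i<m(\theta)-o(\theta)$.

The element $\gamma_\theta$ acts by $\mathbf e(d\theta)$ on the normal line to $Z$, and trivially along the $T$-orbit. So the age on $\mathcal X$ is

$$\phi(\theta)=\operatorname{age}\gamma_\theta-\{d\theta\}=\sum_j\{w_j\theta+\alpha_j\}-\{d\theta\}.$$

Here braces denote fractional parts, and the $\mathbf e(\alpha_j)$ are the eigenvalues of $a$ in a homogeneous eigenbasis. We use this formula to define $\phi$ on the whole circle. Because $\sum w_j=d$, it is a right-continuous step function with values in $\operatorname{age}a+\mathbb Z$. Its jumps are

$$\phi(\theta^-)-\phi(\theta)=m(\theta)-o(\theta).\tag{11}$$

*Primitive classes.* Suppose that $o(\theta)=1$ and $m(\theta)\ge1$. The space $\Omega_{\gamma_\theta}^J$ is the part of integral degree. The residue map identifies it with the primitive cohomology, lowering the bidegree by $(1,1)$. Both spaces vanish when $m(\theta)=1$.

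*The remaining classes.* Fix $y\in\operatorname{age}a+\mathbb Z$. Unless it is empty or the whole circle, the set $\{\phi>y\}$ is a disjoint union of maximal arcs $[\theta_0,\theta_1)$.

By (11), the left endpoints are exactly the $\theta_0$ with $m(\theta_0)=0$, $o(\theta_0)=1$ and $\phi(\theta_0)=y+1$. They index the remaining basis vectors $1\in\Omega_{\gamma_{\theta_0}}$ of bidegree $(y+1,y+1)$.

The right endpoints are exactly the $\theta_1$ with $\phi(\theta_1)\le y<\phi(\theta_1^-)$. They index the non-primitive classes $\eta^{y-\phi(\theta_1)}$ of bidegree $(y,y)$.

Match the two endpoints of each arc. This defines $\Psi_a$. The construction involves no choices, and it has both additional properties.

**One cycle of factors.** Suppose that $a$ permutes $V_1,\dots,V_r$ cyclically. Put $a_1=a^r|V_1$. The map $\gamma\mapsto\gamma^r|V_1$ sends $Ta$ onto $\mathbb C^*a_1$. Its fibres are the $T$-conjugacy classes, and the stabilizer of each $\gamma$ is the diagonal $\mathbb C^*$. The same statements hold with $J$ and $\mu_d$ in place of $T$ and $\mathbb C^*$.

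Projection identifies $V^\gamma$ with the fixed space of $\gamma^r|V_1$. For $\gamma\in Ja$ it identifies $W$ with $rW_1$. We obtain isomorphisms $I_a\cong I_{a_1}$ and $\mathcal L_a\cong\mathcal L_{a_1}$, and we transport $\Psi_{a_1}$ along them.

By (5), the ages increase by $(r-1)(\dim V_1)/2$ on $V$, and by $(r-1)(\dim V_1-2)/2$ on $\mathcal X$. So $\Psi_a$ lowers the bidegree by $(r,r)$.

Replacing $V_1$ by $aV_1$ changes both identifications by the isomorphism $a\colon V_1\to aV_1$, up to elements of $\mathbb C^*$ or $\mu_d$, which act trivially. By naturality in the one-factor case, $\Psi_a$ does not depend on the choice of the first block.

**The general case.** Order the cycles of $a$ on the blocks. Wedge product and the Künneth isomorphism express $\mathcal L_a$ and $\mathrm H_a(\mathcal X)$ as tensor products over these cycles. Let $\Psi_a$ be the tensor product of the maps already constructed.

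Those maps preserve parity, so reordering the cycles introduces the same Koszul sign on both sides. Thus $\Psi_a$ is independent of all choices. An element $b$ carries a set of choices for $a$ to a set of choices for $bab^{-1}$, and equivariance follows from naturality. ∎

**Proof of Theorem 2.** Sum Proposition 8 over $a=(g,k)$ with $g\in H/J$, and take $H$-invariants. This gives $\mathrm H_k^{p,q}(\mathcal Y)\cong\mathcal H_k^{p+r,q+r}(W,H)$ as representations of $C_K(k)$. The same holds for the mirror. Apply Theorem 3(i), noting that $n-(p+r)=(D-p)+r$. ∎

**Proof of Theorem 1.** From $J\subset H\subset L$ we get $J^\vee\subset H^\perp\subset L^\vee$. Each $kz_t$ lies in $L$, so it pairs trivially with $J^\vee$. Hence the cocycle $\alpha$ and the twist $\tau_\Gamma$ descend to $G^\vee$.

For commuting $\bar a,\bar b\in G$, the trace of $\bar b$ on $\mathcal L_{\bar a}$ is $|J|^{-1}\sum\operatorname{tr}(b\,|\,\Omega_a)$, summed over commuting lifts $a,b\in\Gamma$. So for any twist $\tau$ of $G$, Proposition 8 gives

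$$h^{p,q}_{\rm CR}([\mathcal X/G],\tau)=\frac1{|G|}\sum_{\bar a\bar b=\bar b\bar a}\tau(\bar a,\bar b)\operatorname{tr}\big(\bar b\,|\,\mathrm H^{p,q}_{\bar a}(\mathcal X)\big)=h^{p+r,q+r}(W,\Gamma,\tau).\tag{12}$$

Apply (12) on both sides of the mirror, and use Theorem 3(ii). ∎

## 6. Examples and scope

**A non-admissible group.** Take three copies of the elliptic curve $x_0^2+x_1^3+x_2^6=0$, for which $L=J$. Let $K=\{1,\sigma_1\sigma_2,\sigma_1\sigma_3,\sigma_2\sigma_3\}$. The quotient is its own dual and has $(h^{1,1},h^{2,1})=(51,3)$, so the untwisted duality fails. Theorem 1 gives $(3,51)$ for the twist $\varepsilon$. This recovers the example of [VW].

**Non-abelian pairs with no twist.** Condition (P) can be tested on a Sylow 2-subgroup of $K$. Indeed, if $B$ is abelian with 2-part $B_2$, then $\dim V^B\equiv\dim V^{B_2}\pmod 2$, because nontrivial real irreducible representations of groups of odd order have even dimension.

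For example, let $\mathcal Y$ be any orbifold with involution as in [CKV], and index seven copies of it by the Fano plane. The complements of lines generate an admissible group $(\mathbb Z/2)^3$. It is normalized by a group $F_{21}$ of 21 collineations. With $K=(\mathbb Z/2)^3\rtimes F_{21}$, the orbifolds $[\mathcal Y^7/K]$ and $[(\mathcal Y^\vee)^7/K]$ have mirror Chen–Ruan Hodge numbers.

Condition (P) is strictly weaker than (PC). The group $\langle(123),(12)(45)\rangle$ on five variables satisfies (P) but not (PC).

**The twist is also needed for permutations.** Let $K=\langle(12)(34),(13)(24)\rangle$ act on the Fermat quintic. The identity sector contributes $h^{1,1}=1$ and $h^{2,1}=(101+3\cdot5)/4=29$.

Each involution $k$ fixes a line and a plane quintic of genus $6$, both of age $1$. Another involution $t$ has six fixed points on the plane quintic, so the quotient curve has genus $2$. Also $\varepsilon(k,t)=-1$. Hence each of the three twisted sectors contributes $(2,2)$ to $(h^{1,1},h^{2,1})$ without the twist, and $(0,4)$ with it. The totals are $(7,35)$ and $(1,41)$.

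By Theorem 1 for $\Gamma=L\rtimes K$, the untwisted Takahashi dual has Hodge numbers $(41,1)$, not $(35,7)$. This agrees with the failure of the bigrading without (PC) observed in [PWW, §6.2]. It disagrees, for this subgroup, with the untwisted duality stated for all subgroups of $A_5$ in the arXiv version of [Sta].

**Scope.** Formula (12) and Theorem 3(ii) hold for every $\Gamma$ with $J\subset\Gamma\subset A\rtimes R_0$. They therefore give a Landau–Ginzburg mirror for Borcea–Voisin quotients by monomial non-symplectic automorphisms of any order. In that generality a projective Calabi–Yau mirror need not exist: the product of three Fermat cubic curves modulo the diagonal $\mathbb Z/3$ has $h^{2,1}_{\rm CR}=0$.

The higher-order fixed-locus duality of [CK] and the toric results of [HL] go in different directions and are not contained in our theorems. As in [CKV], all statements concern bigraded vector spaces and not ring structures.
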